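# The spectral gap of the Kac walk by convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof that the spectral gap of the Kac walk on $S^{N-1}$ equals $(N+2)/(4N)$. The walk preserves convex functions of the particle energies, and it has a strictly convex eigenfunction. Any eigenfunction that decays more slowly must therefore be both convex and concave in the energies, hence affine, and affine functions are checked directly. The proof uses no induction on $N$, no three-particle base case, no special functions and no dual process.

## 1. The theorem and earlier proofs

Let $N\ge2$, and let $\nu$ be the uniform probability measure on the unit sphere $S^{N-1}\subset\mathbb R^N$. Write $R^{ij}_\theta$ for the rotation by $\theta$ in the $(\eta_i,\eta_j)$-plane. The Kac walk [7] has generator

$$
\mathcal L=\frac1N\sum_{i<j}(E_{ij}-I),\qquad
E_{ij}f(\eta)=\frac1{2\pi}\int_0^{2\pi}f(R^{ij}_\theta\eta)\,d\theta .
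$$

Each $E_{ij}$ is an orthogonal projection in $L^2(\nu)$. The spectral gap is

$$
\lambda(N)=\inf\left\{\frac{\langle f,-\mathcal Lf\rangle}{\|f\|^2}:\ 0\ne f\in L^2(\nu),\ \nu(f)=0\right\}.
$$

We prove Theorem 1.1 of Caputo [1], including the value of $\lambda(3)$.

**Theorem.** *For every $N\ge2$,*

$$
\lambda(N)=\frac{N+2}{4N},
$$

*and the infimum is attained by $\sum_i\eta_i^4-\frac3{N+2}$. In particular, $\lambda(3)=\frac5{12}$ and*

$$
\lambda(N)=\bigl(3\lambda(3)-1\bigr)\Bigl(1-\frac2N\Bigr)+\frac1N .
$$

### Earlier proofs

Kac conjectured that $\inf_N\lambda(N)>0$, and Janvresse [6] proved it. The exact value has been obtained in the following ways.

* **Maslen [9]** uses harmonic analysis on the rotation group.
* **Carlen, Carvalho and Loss [4]** use induction on $N$. They bound $\lambda(N)$ in terms of $\lambda(N-1)$ and the gap of an average of projections. They reduce that gap to the spectrum of a one-dimensional correlation operator, whose eigenvalues they compute in every degree.
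* **Caputo [1]** replaces the induction by an expansion of $\|\mathcal Lf\|^2$ over triangles, which reduces the problem to $N=3$. This case is still an infinite-dimensional spectral problem, and its solution is quoted from [4].
* **Kim, Quattropani and Sau [8]** bound the gap of the energy process on an arbitrary graph, and their bound is sharp on the complete graph. **Caputo, Quattropani and Sau [3]** show that on any weighted hypergraph this gap is attained in degree at most two. They also treat the walk on the sphere. Both papers work through a dual process, the hidden parameter model.

Hauray [5] proved a related coupling identity, which we discuss in Section 3.

### What is new

The theorem is known. The contribution is the convexity argument in Step 2 below, which to my knowledge has not been used for this problem. It handles all polynomial degrees at once and works directly with the original operator. It replaces both the reduction to $N=3$ and the solution of that case. The only computations left are the action of the generator on $\eta_i^2$ and on $\sum_i\eta_i^4$, and the second is already needed for the easy upper bound.

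The other ingredients are known. The quartic eigenfunction appears in [4, 9], the linear action on energies in [5], and the reduction to polynomials in, for example, [8]. The parity argument is standard. Step 2 is a second-order version of a familiar Perron–Frobenius principle: a strictly increasing eigenfunction of a monotone Markov chain determines its gap. See [2, 10] for uses of that principle.

## 2. Proof of the theorem

Put

$$
m=\binom N2,\qquad T=\sum_{i<j}E_{ij},\qquad H=mI-T=-N\mathcal L,\qquad \gamma=\frac{N+2}4 .
$$

We must show that the gap of $H$ is $\gamma$. Note that $\gamma\le N/2\le N-1\le m$.

**Energies.** The energies $x_i=\eta_i^2$ range over the simplex $\Delta=\{x\in[0,1]^N:\sum_ix_i=1\}$. We regard functions on $\Delta$ as functions on the sphere. A uniform rotation sends $(\eta_i,\eta_j)$ to a uniform point on the circle of squared radius $x_i+x_j$. Hence

$$
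E_{ij}g(x)=\frac1{2\pi}\int_0^{2\pi}g(A^{ij}_\theta x)\,d\theta, \tag{1}
$$

where $A^{ij}_\theta:\Delta\to\Delta$ replaces $(x_i,x_j)$ by $(x_i+x_j)(\cos^2\theta,\sin^2\theta)$. Each $A^{ij}_\theta$ is linear, so **$T$ maps convex polynomials on $\Delta$ to convex polynomials on $\Delta$.**

The mean of $\cos^2\theta$ is $\frac12$, and that of $\cos^4\theta+\sin^4\theta$ is $\frac34$. Write $|x|^2=\sum_ix_i^2$, so that $2\sum_{i<j}x_ix_j=1-|x|^2$. Then (1) gives

$$
Hx_i=\sum_{j\ne i}\frac{x_i-x_j}2=\frac N2x_i-\frac12, \tag{2}
$$

$$
H|x|^2=\sum_{i<j}\Bigl(x_i^2+x_j^2-\frac34(x_i+x_j)^2\Bigr)
=\frac{N-1}4|x|^2-\frac34\bigl(1-|x|^2\bigr)=\gamma|x|^2-\frac34 . \tag{3}
$$

Thus $q=|x|^2-\frac3{N+2}$ satisfies $Hq=\gamma q$. In particular $\nu(q)=0$, and the gap of $H$ is at most $\gamma$.

**The lower bound.** The mean-zero polynomials in $\eta$ of degree at most $d$ form a finite-dimensional subspace of $L^2(\nu)$. Since rotations are linear, $H$ preserves this subspace, which therefore has an orthonormal basis of eigenfunctions. The union of these subspaces is dense among mean-zero functions, and $H$ is bounded. So it suffices to prove the following claim.

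> If $f$ is a polynomial with $\nu(f)=0$ and $Hf=\mu f$ for some $\mu<\gamma$, then $f=0$ on the sphere.

*Step 1: $f$ depends only on the energies.* Let $\sigma_i$ change the sign of $\eta_i$. Composition with $\sigma_i$ commutes with every $E_{jk}$, so $h=f-f\circ\sigma_i$ satisfies $Hh=\mu h$. Since $h$ is odd in $\eta_i$, its circular averages $E_{ij}h$ vanish for all $N-1$ indices $j\ne i$. The remaining terms $I-E_{jk}$ of $H$ are nonnegative operators, so

$$
\mu\|h\|^2=\langle h,Hh\rangle\ge(N-1)\|h\|^2 .
$$

As $\mu<N-1$, we get $h=0$. Thus $f$ equals its average over all sign changes. That average contains only even powers, so $f(\eta)=g(x)$ for a polynomial $g$.

*Step 2: $g$ is both convex and concave.* The Hessian of $q$ in the variables $x$ is $2I$, and that of $g$ is bounded on $\Delta$. So for some constant $C$, both $Cq+g$ and $Cq-g$ are convex on $\Delta$. Since $T$ preserves convexity, the functions

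$$
\frac{T^n(Cq\pm g)}{(m-\mu)^n}=C\Bigl(\frac{m-\gamma}{m-\mu}\Bigr)^nq\ \pm\ g
$$

are convex for every $n\ge1$. Because $0\le m-\gamma<m-\mu$, they converge pointwise to $\pm g$. Hence both $g$ and $-g$ are convex.

*Step 3: $g=0$.* By Step 2, $g(x)=\sum_ia_ix_i$ on $\Delta$, where $a_i$ is the value of $g$ at the $i$-th vertex. Since $\nu(f)=0$ and $\nu(x_i)=1/N$, we have $\sum_ia_i=0$. Then (2) gives $Hg=\frac N2g$. As $\mu<N/2$, this forces $g=0$ and proves the claim.

Therefore $\lambda(N)=\gamma/N=(N+2)/(4N)$, attained by $q$. Finally, $\lambda(3)=5/12$ and

$$
\bigl(3\lambda(3)-1\bigr)\Bigl(1-\frac2N\Bigr)+\frac1N=\frac14+\frac1{2N}=\lambda(N).\qquad\blacksquare
$$

## 3. Complements

Nothing in this section is needed for the theorem.

### Relation to coupling

Hauray [5] applies the same maps $A^{ij}_\theta$ to two energy vectors. He shows that their expected squared distance decays at exactly the rate of the spectral gap, whose value he quotes from [4, 9]. This agreement is also discussed in [8, §1.2].

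The usual coupling bound does not turn this identity into the sharp gap. It requires an eigenfunction $g$ to satisfy $|g(x)-g(y)|\le C\,\mathfrak d(x,y)$, where $\mathfrak d$ is the cost being contracted. For $\mathfrak d=|x-y|^2$, only constants satisfy this condition. For $\mathfrak d=|x-y|$, Hauray's identity and Cauchy–Schwarz give half the rate. The loss cannot be avoided in general: for the Ornstein–Uhlenbeck process, the squared distance under synchronous coupling decays at twice the gap.

Step 2 avoids the loss by comparing second derivatives instead of first differences. This is possible because the collision maps are linear in the energies.

### The flat Kac model

Replace $\cos^2\theta$ in (1) by a $\mathrm{Beta}(a,a)$ variable $U$, and $\sin^2\theta$ by $1-U$, where $a>0$. The operators $E_{ij}$ become conditional expectations for the $\mathrm{Dirichlet}(a,\dots,a)$ law on $\Delta$. Equation (2) is unchanged. In (3), the constant $\frac34$ becomes $s=\mathbb E[U^2+(1-U)^2]=\frac{a+1}{2a+1}$, so

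$$
\gamma=(N-1)(1-s)+s=\frac{aN+1}{2a+1}\le\frac N2 .
$$

Steps 2 and 3 apply unchanged to polynomials on $\Delta$, and give the gap $\frac{aN+1}{(2a+1)N}$. For $a=1$ this is the value $\frac{N+1}{3N}$ found in [1, §2.2].

### Arbitrary weights

Step 2 needs neither symmetry nor an explicit eigenfunction. It therefore also gives a short proof of the first main theorem of [3].

Let $\pi$ be the Dirichlet law on $\Delta$ with parameters $\alpha_1,\dots,\alpha_N>0$. For nonempty $B\subseteq\{1,\dots,N\}$, let $E_B$ be conditional expectation under $\pi$ given $(x_k)_{k\notin B}$. Explicitly, $E_B$ averages over the linear maps that replace $(x_i)_{i\in B}$ by $(\sum_{i\in B}x_i)\,U$, where $U\sim\mathrm{Dirichlet}((\alpha_i)_{i\in B})$.

**Proposition** ([3, Theorem 1.1]). *For any weights $w_B\ge0$, the spectral gap of $H=\sum_Bw_B(I-E_B)$ in $L^2(\pi)$ is attained by a polynomial of degree at most two.*

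*Proof.* Put $m=\sum_Bw_B$ and $T=\sum_Bw_BE_B=mI-H$. The operator $T$ is positive semidefinite, preserves convexity and does not raise degrees. Let $V$ be the space of mean-zero polynomials on $\Delta$ of degree at most two, and let $\gamma$ be the least eigenvalue of $H$ on $V$.

Set $q=|x|^2-\pi(|x|^2)\in V$. On $V$ we have $0\le T\le m-\gamma$, and all norms on $V$ are equivalent. Hence $\sup_\Delta|T^nq|=O((m-\gamma)^n)$.

Suppose that $g$ is a mean-zero polynomial with $Hg=\mu g$ and $\mu<\gamma$. For large $C$, the functions $(m-\mu)^{-n}T^n(Cq\pm g)$ are convex and converge to $\pm g$. So $g$ is affine and lies in $V$. By the definition of $\gamma$, it follows that $g=0$. Density of polynomials completes the proof as in Section 2. $\blacksquare$

The method relies on collisions acting linearly on a convex state space. We make no claim about the other applications of the triangle reduction in [1], such as disordered exclusion processes.

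## References

1. P. Caputo, *On the spectral gap of the Kac walk and other binary collision processes*, ALEA Lat. Am. J. Probab. Math. Stat. **4** (2008), 205–222. arXiv:0807.3415.
2. P. Caputo, C. Labbé and H. Lacoin, *Mixing time of the adjacent walk on the simplex*, Ann. Probab. **48** (2020), 2449–2493.
3. P. Caputo, M. Quattropani and F. Sau, *Aldous' spectral gap phenomena in stochastic exchange models*, arXiv:2609.10450 (2026).
4. E. A. Carlen, M. C. Carvalho and M. Loss, *Determination of the spectral gap for Kac's master equation and related stochastic evolution*, Acta Math. **191** (2003), 1–54.
5. M. Hauray, *Uniform contractivity in Wasserstein metric for the original 1D Kac's model*, J. Stat. Phys. **162** (2016), 1566–1570. arXiv:1512.01986.
6. E. Janvresse, *Spectral gap for Kac's model of Boltzmann equation*, Ann. Probab. **29** (2001), 288–304.
7. M. Kac, *Foundations of kinetic theory*, Proc. Third Berkeley Symposium on Mathematical Statistics and Probability, vol. III (1956), 171–197.
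8. S. Kim, M. Quattropani and F. Sau, *Spectral gap of the KMP and other stochastic exchange models on arbitrary graphs*, arXiv:2505.02400 (2025).
9. D. K. Maslen, *The eigenvalues of Kac's master equation*, Math. Z. **243** (2003), 291–331.
10. D. B. Wilson, *Mixing times of lozenge tiling and card shuffling Markov chains*, Ann. Appl. Probab. **14** (2004), 274–325.
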